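\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\whp}{\textit{whp}}
\newcommand{\Search}{\textsc{Search}}

\begin{document}
\title{A Simple Proof for Parallel Write-Efficient Delaunay Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of a theorem of Blelloch,
Gu, Shun, and Sun: when a write costs $\omega$ times as much as a read, the
Delaunay triangulation of $n$ points in the plane can be computed in
$O(n\log n+\omega n)$ expected work and $O(\log^2 n\log\log n)$ depth with high
probability. Our algorithm doubles a random sample in each round and finds the
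new triangles by brute force, in independent subproblems of constant average
size. One sampling inequality controls all of these subproblems. The proof uses
neither parallel incremental insertion nor semisorting. A small change to the
algorithm lowers the depth to $O(\log^2 n)$.
\end{abstract}

\section{Introduction}

In this paper, we revisit the problem of computing a planar Delaunay
triangulation (DT) in parallel with a linear number of writes. The question comes
from non-volatile memories, where writing is much more expensive than reading.
The Asymmetric Nested-Parallel (NP) model of Ben-David et al.~\cite{ANP}
accounts for this by charging $\omega\ge1$ for a write and $1$ for anything else.

Blelloch, Gu, Shun, and Sun~\cite{BGSS18} designed several geometric algorithms
in this model. Their main result~\cite[Section~5]{BGSS18} is that DT takes
$O(n\log n+\omega n)$ expected work and $O(\log^2n\log\log n)$ depth with high
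probability. The proof is built on their parallel incremental
algorithm~\cite{BGSS16}, which interleaves the insertions of different points.
It needs the correctness of that algorithm, the bound on its dependence depth,
and the bound on its in-circle tests, which must also be adapted to a run that
starts halfway. It then converts the dependence graph to a search structure of
constant degree, and collects the search results with a linear-work
semisort~\cite{GSSB15}. Later work gives a general analysis of the dependence
depth~\cite{BGSS20}, but we know of no other proof of the write-efficient bound.

Our observation is that there is no need to insert points at all. When a random
sample is doubled, each old triangle conflicts with only a few new points, so we
can spend any polynomial in their number, even in writes. Every new triangle can
be found, and verified, from the conflicts of two adjacent old triangles. A round
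therefore lists the conflicts and then tries all triples, separately for each
adjacent pair. These subproblems do not interact. Recording which pair produced
which triangle gives the search structure for later rounds.

The tools we combine are known. From~\cite{BGSS18} we keep the plan of doubling
the input and locating points by a read-only search, together with the rule that
a search enters a node only from its first visible parent. Nested samples are
standard~\cite{Mul94,ACR03}, and Amato, Goodrich, and Ramos~\cite{AGR01} use them
with conflict lists restricted to the next sample. Reif and Sen~\cite{RS92} use
sampling to split a convex hull into parallel subproblems. Our subproblems are a
lifted form of the radial triangulation of a Voronoi diagram
(see~\cite{Cla88,Mul94}). The sampling inequality is a version of the bounds of
Clarkson and Shor~\cite{CS89} and Chazelle and Friedman~\cite{CF90}, and we apply
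it to search paths with a backwards union bound in the style of~\cite{BGSS16}.

The contribution of this paper is the resulting proof (Theorem~\ref{thm:main}).
It takes for granted only prefix sums and the textbook geometry stated in
Section~\ref{sec:prelim}. It does not need a separate initial round, a bounding
triangle, or priorities among concurrent writes. One further paragraph removes
the $\log\log n$ factor from the depth (Theorem~\ref{thm:faster}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Computation Model}

We work in the Asymmetric NP model~\cite{ANP} with the conventions
of~\cite{BGSS18}. A task can fork two children, and it resumes when both have
finished. Tasks share an unbounded, heap-allocated \emph{large-memory}. A
\emph{write} means a write to this memory and costs $\omega$. Every other
operation costs $1$. Stack frames, through which calls pass arguments and
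results, are kept in a \emph{small-memory} of $O(\log n)$ words, so a recursion of
depth $O(\log n)$ causes no writes by itself. The \emph{work} is the total cost,
and the \emph{depth} is the largest number of operations on a path of the
computation. Of several concurrent writes to one cell we require only that one
succeeds, which is weaker than the priority-writes of~\cite{BGSS18}.

A bound $O(f(n))$ holds \emph{with high probability} (\whp{}) if, for each
$c\ge1$, the bound $O(cf(n))$ holds with probability at least $1-n^{-c}$. A
parallel loop, a prefix sum, or a filter on $m$ items takes $O(m)$ operations and
$O(\log m)$ depth~\cite{JaJa92}. We use these to allocate and concatenate arrays.

\subsection{Delaunay Triangulations and Convex Hulls}

The input consists of $n\ge4$ points. As in~\cite{BGSS18}, no three are collinear
and no four are cocircular. We lift each point $(x_1,x_2)$ to
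$(x_1,x_2,x_1^2+x_2^2)$ and obtain a set $P\subset\R^3$ with no four points
coplanar. For $p\in P$ let $w_p=(2p_1,2p_2,-1)$. Then
\begin{equation}\label{eq:tangent}
 w_p\cdot(x-p)=-(x_1-p_1)^2-(x_2-p_2)^2<0\qquad\text{for all }x\in P\setminus\{p\}.
\end{equation}

A \emph{triangle} $t=abc$ is a cyclically ordered triple of points of $P$, with
normal $u_t=(b-a)\times(c-a)$. A point $x$ \emph{sees} $t$ if
$u_t\cdot(x-a)\ge0$, and $V(t)$ is the set of points of $P$ that see $t$. Note
that $V(t)$ includes the corners of $t$. For $R\subseteq P$ with $|R|\ge4$, we
call $t$ a \emph{facet of $R$} if $R\cap V(t)=\{a,b,c\}$. These are the facets of
the convex hull of $R$, with their outer normals. By~\eqref{eq:tangent}, every
point of $R$ is a vertex of this hull. We use three standard
facts~\cite{BCKO08,Zie95}.
\begin{enumerate}
\item[(F1)] The Delaunay triangles of the input are the projections of the facets
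of $P$ whose normals have a negative third coordinate.
\item[(F2)] The hull of $R$ has $2|R|-4$ facets, and its $3|R|-6$ edges form a
planar graph.
\item[(F3)] The normal cones
$N_p=\{u: u\cdot(x-p)\le0\text{ for all }x\in R\}$, for $p\in R$, cover $\R^3$
and have disjoint interiors. The extreme rays of $N_p$, in cyclic order, are
spanned by the normals of the facets around $p$.
\end{enumerate}

\section{General Techniques for Nested Samples}\label{sec:tools}

In this section, we split the hull of a set into independent subproblems using
the hull of a subset. We then show that the subproblems are small when the subset
is random, and explain how to collect their inputs.

\subsection{Hinges}

\begin{definition}[hinge]
A \emph{hinge} of $R$ is a quadruple $h=(p,q,r,s)$ such that $pqr$ and $prs$ are
facets of $R$. We call them the \emph{first} and \emph{second} facets of $h$, and
set $V(h)=V(pqr)\cup V(prs)$. The \emph{cone} of $h$ consists of the nonnegative
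combinations of $w_p$, $u_{pqr}$, and $u_{prs}$.
\end{definition}

There is one hinge for each directed edge $pr$. So $R$ has fewer than $6|R|$
hinges, and each facet belongs to six of them. A hinge $h$ of one set is a hinge
of another set $R'$ exactly when $R'\cap V(h)$ consists of the four corners
of~$h$.

By~\eqref{eq:tangent}, $w_p$ lies in the interior of $N_p$, so the cones of the
hinges $(p,\cdot,\cdot,\cdot)$ cut $N_p$ into a fan around $w_p$. By (F3), the
cones of all hinges of $R$ cover $\R^3$ and have disjoint interiors. We say that
$h$ \emph{owns} a triangle $\tau$ if its cone contains
$u_\tau+(\varepsilon,\varepsilon^2,\varepsilon^3)$ for all small $\varepsilon>0$.
The cone then contains $u_\tau$. The perturbation only breaks ties: it avoids any
fixed plane for small $\varepsilon$, so \emph{every triangle is owned by exactly
one hinge of $R$}. Ownership depends only on $h$ and $\tau$. It is tested in
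constant time from the lowest-order nonzero coefficients of three determinants,
viewed as polynomials in $\varepsilon$.

\begin{lemma}\label{lem:local}
Let $R\subseteq S\subseteq P$, let $h$ be a hinge of $R$ that owns $\tau$, and let
$K=S\cap V(h)$. Then $\tau$ is a facet of $S$ if and only if it is a facet of
$K$, and in that case $V(\tau)\subseteq V(h)$.
\end{lemma}
\begin{proof}
Let $h=(p,q,r,s)$ and let $a$ be a corner of $\tau$. Suppose that $\tau$ is a
facet of $S$ or of $K$. Both sets contain $p$, so $u_\tau\cdot(p-a)\le0$. If
$x\in P\setminus V(h)$, then $x-p$ has a negative inner product with $u_{pqr}$,
with $u_{prs}$, and by~\eqref{eq:tangent} with $w_p$. Hence
$u_\tau\cdot(x-p)<0$, and adding the two inequalities gives $x\notin V(\tau)$.
Thus $V(\tau)\subseteq V(h)$. It follows that $S\cap V(\tau)=K\cap V(\tau)$, so
$\tau$ is a facet of both sets.
\end{proof}

\subsection{Sampling}\label{sec:sampling}

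Fix a set $B$ of four points of $P$. Let $S_0=P$, and obtain $S_{i+1}$ from $S_i$
by keeping $B$ and keeping each other point independently with probability $1/2$.
Let $L=\lceil\log_2n\rceil+1$, so that $\E|S_i|\le4+n/2^i=O(n/2^i)$ for
$i\le L+1$. Let $H_i$ be the set of hinges of $S_i$. For $h\in H_i$ with $i\ge1$,
define
\[ K(h)=S_{i-1}\cap V(h)\qquad\text{and}\qquad k_h=|K(h)|. \]
The \emph{children} of $h$ are the facets of $S_{i-1}$ that it owns. By
Lemma~\ref{lem:local} they are exactly the facets of $K(h)$ that it owns, so there
are fewer than $2k_h$ of them. A facet or hinge that occurs in several samples has
a separate copy for each.

\begin{lemma}\label{lem:sample}
Let $j<i$ and $\rho=2^{j-i}$, and condition on $S_0,\dots,S_j$. Every hinge $h$ of
a subset of $P$ satisfies
\[ \Pr[h\in H_i]\cdot\exp\bigl(\rho\,|S_j\cap V(h)|/2\bigr)\le44\Pr[h\in H_{i+1}]. \]
\end{lemma}
\begin{proof}
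We may assume that $\Pr[h\in H_i]>0$. Then $S_j\cap V(h)$ consists of the four
corners and some number $m$ of other points, and these $m$ points are not in $B$.
Let $b\le4$ be the number of corners not in $B$. Since
$1-\rho\le(1-\rho/2)^2\le(1-\rho/2)e^{-\rho/2}$,
\[ \Pr[h\in H_i]=\rho^b(1-\rho)^m\le16\,(\rho/2)^b(1-\rho/2)^me^{-\rho m/2}
   =16\,e^{-\rho m/2}\Pr[h\in H_{i+1}]. \]
Multiply by $e^{\rho(m+4)/2}$ and use $16e^{2\rho}\le16e<44$.
\end{proof}

We sum this inequality in two ways. Summing over all hinges gives, for
$j<i\le L$,
\begin{equation}\label{eq:all}
 \E\sum_{h\in H_i}\exp\bigl(2^{j-i}|S_j\cap V(h)|/2\bigr)\le44\,\E|H_{i+1}|=O(n/2^i).
\end{equation}
For $j=i-1$ the summand is $e^{k_h/4}$. Thus the expected sum of $e^{k_h/4}$ over
$H_1,\dots,H_L$ is $O(n)$, and by Markov's inequality all $k_h$ are $O(\log n)$
\whp{}. Next, we sum only over the hinges that own a given triangle $\tau$, which
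may depend on $S_0,\dots,S_{i-1}$. Exactly one of them is in $H_{i+1}$, so the
owner $h\in H_i$ of $\tau$ satisfies
\begin{equation}\label{eq:one}
 \E\bigl[e^{k_h/4}\mid S_0,\dots,S_{i-1}\bigr]\le44.
\end{equation}

A \emph{chain} starts at a facet of some $S_j$ with $j<L$, moves to its owner in
$H_{j+1}$, then to one of the two facets of that hinge, then to the owner of that
facet in $H_{j+2}$, and so on up to a facet of $S_L$. Its \emph{weight} is the sum
of $k_h$ over its hinges.

\begin{lemma}\label{lem:chain}
The largest weight of a chain is $O(\log n)$ \whp{}.
\end{lemma}
\begin{proof}
Condition on $S_0,\dots,S_j$. Fix one of the fewer than $2n$ facets of $S_j$ and
one of the at most $2^L$ sequences of choices between first and second facets.
Reveal $S_{j+1},\dots,S_L$ in turn. Applying~\eqref{eq:one} at each step shows
that the weight $W$ of the resulting chain has $\E\,e^{W/4}\le44^L$. The expected
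sum of $e^{W/4}$ over all chains is therefore at most $2nL\cdot88^L=n^{O(1)}$, and
Markov's inequality finishes the proof.
\end{proof}

\subsection{Grouping}

Points will find the facets that they see, and we must turn these answers into one
list per facet. The lists are short, so we can afford tables large enough to avoid
all collisions, as in perfect hashing~\cite{FKS84}.

\begin{lemma}\label{lem:group}
Consider an array of pairs $(x,t)$ with keys $t\in\{1,\dots,m\}$, where $m\le2n$
and key $t$ occurs $k_t$ times, $1\le k_t\le k\le n$. Without knowing the $k_t$,
we can gather the pairs of each key into an array using $O(\sum_tk_t^4)$ expected
operations and $O(\log n\cdot\log(k+\log n))$ depth \whp{}.
\end{lemma}
\begin{proof}
We run passes with $s=2,4,8,\dots$. Each unfinished key gets an empty $s\times s$
table, and each of its pairs writes its own index to a random cell of every row.
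After all writes are done, each pair reads its cells and flags the rows where it
lost. If a table has an unflagged row, that row holds all pairs of the key, and we
filter the first such row into an array. We then filter out the finished keys and
their pairs. A pass has depth $O(\log(ns))$ and uses $O(s^2+k_ts)$ operations for
each unfinished key $t$.

If $s\ge k_t^2$, a row has a collision with probability at most
$\binom{k_t}{2}/s\le1/2$, so the pass fails for $t$ with probability at most
$2^{-s}$. The passes with $s\le2k_t^2$ cost $O(k_t^4)$ for this key, and the later
ones cost $\sum_sO(s^2)2^{-s/2}=O(1)$ in expectation. With probability at least
$1-n^{-c}$, no key survives the first pass with
$s\ge\max\{k^2,(c+2)\log_2n\}$.
\end{proof}

\section{Planar Delaunay Triangulation}\label{sec:dt}

Algorithm~\ref{alg:dt} computes the facets of $S_L,S_{L-1},\dots,S_0$ in turn. To
start from a tetrahedron, it draws the samples conditioned on $S_L=B$. Each point
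outside $B$ counts heads until its first tail, starts over if the count reaches
$L$, and belongs to $S_i$ if its final count is at least $i$. Each array $S_{i+1}$
is then filtered from $S_i$. Without conditioning,
$\Pr[S_L=B]\ge1-n/2^L\ge1/2$. The conditioning therefore at most doubles the
expectation in~\eqref{eq:all} and the failure probabilities of the \whp{} bounds
in Section~\ref{sec:sampling}.

\begin{algorithm}[t]
\caption{\textsc{SampledDT}. Every \textbf{foreach} loop is parallel.}\label{alg:dt}
\DontPrintSemicolon
\SetKwProg{Fn}{function}{}{}
\KwIn{The lifted point set $P$.}
\KwOut{The Delaunay triangles.}
draw $S_0\supseteq\dots\supseteq S_L=B$ and list the four facets of $B$\;
\For{$i\gets L,L-1,\dots,1$}{
  \emph{Locate:} for every $x\in S_{i-1}$, call \Search$(x,t)$ on each facet $t$
    of $S_L$ that $x$ sees, and store the reported facets in an array $\Lambda(x)$\;
  \emph{Link:} build $H_i$, with pointers between each hinge and its two facets\;
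  \emph{Group:} group the pairs $(x,t)$ with $t\in\Lambda(x)$ by $t$, and form
    $K(h)$ for every $h\in H_i$\;
  \emph{Solve:} for every $h\in H_i$, find the facets of $K(h)$ that $h$ owns by
    brute force, and store them as its children; together they are the facets of
    $S_{i-1}$\;
}
\Return{the facets of $S_0$ with downward normals}\;
\BlankLine
\Fn{\Search$(x,t)$ in round $i$}{
  \lIf{$t$ is a facet stored for $S_i$}{report $t$ and return}
  \ForEach{hinge $h$ among the six that contain $t$}{
    \If{$t$ is the first facet of $h$, or $x$ does not see the first facet of $h$}{
      \ForEach{child $\tau$ of $h$}{
        \lIf{$x$ sees $\tau$}{\Search$(x,\tau)$}
      }
    }
  }
}
\end{algorithm}

We now go through the four steps of round $i$. By induction, we already have the
facets of $S_i,\dots,S_L$, and the hinges of $S_{i+1},\dots,S_L$ with their
children.

\paragraph{Locate.}
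The search for $x$ visits each stored facet that $x$ sees exactly once, and it
visits no others. This is clear for $S_L$. Any other facet $\tau$ is a child of
exactly one hinge $h$. If $x$ sees $\tau$, then $x\in V(h)$ by
Lemma~\ref{lem:local}. By induction the search enters $h$ exactly once, from the
earlier of the facets of $h$ that $x$ sees, and so it visits $\tau$ exactly once.
Hence $\Lambda(x)$ lists the facets of $S_i$ that $x$ sees, and the number of
operations is
\begin{equation}\label{eq:search}
 O\Bigl(1+\sum_{l>i}\ \sum_{h\in H_l:\ x\in V(h)}k_h\Bigr).
\end{equation}
Nested calls follow a chain in reverse, and the loop over the children of $h$ adds
$O(\log k_h)=O(k_h)$ levels of forks. By Lemma~\ref{lem:chain}, the depth and the
stack size of all searches are $O(\log n)$ \whp{}.

To collect the output, each task returns a pointer to a binary tree of the facets
it reported, possibly empty. At a join we create a node, which stores its number
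of leaves, only if both trees are nonempty. Otherwise we pass a pointer up. At the
end, one parallel traversal uses these numbers to copy the leaves to an array. The
search thus makes $O(1+|\Lambda(x)|)$ writes.

\paragraph{Link.}
A point $p\in S_i$ sees exactly the facets of $S_i$ that have $p$ as a corner, so
$\Lambda(p)$ lists these $\deg(p)$ facets. For each facet, written as $pqr$ in each
of its three rotations, we find the facet $prs$ by scanning the shorter of
$\Lambda(p)$ and $\Lambda(r)$ in parallel. The depth is $O(\log n)$. We count the
operations as Chiba and Nishizeki do~\cite{CN85}. Repeatedly removing a vertex of
degree at most $5$ orients the edges of a planar graph with out-degree at most
$5$. Charging each edge to its tail gives
\[ \sum_{\text{edges }pr}\min\{\deg(p),\deg(r)\}\le5\sum_p\deg(p)=O(|S_i|). \]

\paragraph{Group and Solve.}
Lemma~\ref{lem:group} gives the list $S_{i-1}\cap V(t)$ for each facet $t$ of
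$S_i$. Its length is at most $k_h$ for a hinge $h$ whose first facet is $t$. In
particular $\sum_x|\Lambda(x)|\le\sum_{h\in H_i}k_h$. We obtain $K(h)$ by joining
the lists of the two facets of $h$, omitting from the second list the points that
see the first facet. We then test each of the $O(k_h^3)$ triangles on $K(h)$ for
ownership and against all points of $K(h)$, in $O(\log n)$ depth. By
Lemma~\ref{lem:local}, this produces every facet of $S_{i-1}$ exactly once, and
nothing else. Given the samples, the two steps take $O(\sum_{h\in H_i}k_h^4)$
expected operations.

\medskip
Adding up these costs proves the theorem of~\cite{BGSS18}.

\begin{theorem}\label{thm:main}
On the Asymmetric NP model, Algorithm~\ref{alg:dt} computes the Delaunay
triangulation of $n$ points in the plane with $O(n\log n+\omega n)$ expected work,
$O(n)$ expected writes, and $O(\log^2n\log\log n)$ depth \whp{}.
\end{theorem}
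\begin{proof}
The last round produces the facets of $P$, so the output is correct by (F1).

\emph{Writes.} We count the output of the searches, and we count every operation
outside the searches as a write. Drawing the samples and filtering the final
output contribute $O(n)$ in expectation. Since $k^4=O(e^{k/4})$,
equation~\eqref{eq:all} shows that round $i$ contributes
\[ O\Bigl(\E|S_{i-1}|+\E\sum_{h\in H_i}k_h^4\Bigr)=O(n/2^i). \]
The sum over all rounds is $O(n)$. A search whose stack overflows the small-memory
keeps the stack in the large-memory instead. The searches take $n^{O(1)}$
operations in the worst case, so by Lemma~\ref{lem:chain} a small-memory of
$O(\log n)$ words makes the expected number of these extra writes $O(1)$.

\emph{Work.} It remains to count the operations of the searches. The points of
$S_j$ search in round $j+1$. Fix $l>j$, and let $\rho=2^{j-l}$ and
$m_h=|S_j\cap V(h)|$. The expected contribution of $H_l$ to~\eqref{eq:search},
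summed over these points, is at most
\[ \E\sum_{h\in H_l}m_hk_h\le\frac1\rho\,\E\sum_{h\in H_l}\bigl((\rho m_h)^2+k_h^2\bigr)
   =\frac1\rho\cdot O(n/2^l)=O(n/2^j), \]
where~\eqref{eq:all} bounds both sums of squares. Summing over at most $L$ values
of $l$, and then over $j$, gives $O(n\log n)$.

\emph{Depth.} Drawing the samples has depth $O(\log^2n)$ \whp{}. In each of the $L$
rounds, Locate, Link, and Solve have depth $O(\log n)$ \whp{}. All $k_h$ are
$O(\log n)$ \whp{}, so by Lemma~\ref{lem:group} Group has depth
$O(\log n\log\log n)$ \whp{}. A union bound over the rounds completes the proof.
\end{proof}

If pointers between adjacent triangles are wanted, we run Locate and Link once
more, for the points of $P$ and the facets of $S_0$. The case $j=0$ above covers
these searches, and their total output has size $O(n)$.

\paragraph{Removing the $\log\log n$ factor.}
This factor is the number of passes in Lemma~\ref{lem:group}, and cheap reads let
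us skip most of them. Let $\ell=\lceil\log_2n\rceil$. We begin with one pass on
$4\times\ell$ tables and continue with $s=\ell^2,2\ell^2,\dots$. The first tables
lie in a reserved block of $O(n\log n)$ words that we never clear. Instead, each
pair records the four cells it chose, and a cell counts as occupied only if it
holds the index of a current pair that recorded it~\cite[Exercise~2.12]{AHU74}. We
scan an unflagged row sequentially. The first pass then has depth $O(\log n)$, and
it spends $O(k_t)$ writes and $O(\ell+k_t)$ other operations on key $t$. Over all
facets of all samples, the latter sum to $O(n\log n)$ in expectation.

Key $t$ survives this pass with probability at most $\min\{1,(k_t^2/\ell)^4\}$. If
it does, the remaining passes take $O(\ell^4+k_t^4)$ expected operations, by the
proof of Lemma~\ref{lem:group}. It therefore causes $O(k_t^8)$ expected writes,
and~\eqref{eq:all} still bounds the total by $O(n)$. Since all $k_t$ are $O(\ell)$
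\whp{}, the number of passes is now $O(1)$ \whp{}. This proves the following.

\begin{theorem}\label{thm:faster}
The work and write bounds of Theorem~\ref{thm:main} can be achieved with
$O(\log^2n)$ depth \whp{}.
\end{theorem}

\section{Conclusions}

We proved the write-efficient Delaunay triangulation theorem of Blelloch, Gu, Shun,
and Sun without incremental insertion. Lemma~\ref{lem:local} shows both that the
subproblems of a round are independent and that the search finds all conflicts.
Lemma~\ref{lem:sample} bounds both the sizes of the subproblems and the cost of
the search. The paraboloid enters the hull computation only
through~\eqref{eq:tangent}. The same bounds therefore hold for the convex hull of
any set in $\R^3$ with no four points coplanar, provided that each point comes with
a direction in which it is the unique extreme point.

\begin{thebibliography}{99}\small

\bibitem{AHU74} A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
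\emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem{AGR01} N.~M. Amato, M.~T. Goodrich, and E.~A. Ramos.
A randomized algorithm for triangulating a simple polygon in linear time.
\emph{Discrete Comput. Geom.}, 26(2), 2001.

\bibitem{ACR03} N.~Amenta, S.~Choi, and G.~Rote.
Incremental constructions con BRIO. In \emph{SoCG}, 2003.

\bibitem{ANP} N.~Ben-David, G.~E. Blelloch, J.~T. Fineman, P.~B. Gibbons, Y.~Gu,
C.~McGuffey, and J.~Shun.
Parallel algorithms for asymmetric read-write costs. In \emph{SPAA}, 2016.

\bibitem{BCKO08} M.~de~Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
\emph{Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.

\bibitem{BGSS16} G.~E. Blelloch, Y.~Gu, J.~Shun, and Y.~Sun.
Parallelism in randomized incremental algorithms. In \emph{SPAA}, 2016.
Full version in \emph{J. ACM}, 2020; arXiv:1810.05303.

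\bibitem{BGSS18} G.~E. Blelloch, Y.~Gu, J.~Shun, and Y.~Sun.
Parallel write-efficient algorithms and data structures for computational geometry.
In \emph{SPAA}, 2018. Full version: arXiv:1805.05592.

\bibitem{BGSS20} G.~E. Blelloch, Y.~Gu, J.~Shun, and Y.~Sun.
Randomized incremental convex hull is highly parallel. In \emph{SPAA}, 2020.

\bibitem{CF90} B.~Chazelle and J.~Friedman.
A deterministic view of random sampling and its use in geometry.
\emph{Combinatorica}, 10(3), 1990.

\bibitem{CN85} N.~Chiba and T.~Nishizeki.
Arboricity and subgraph listing algorithms. \emph{SIAM J. Comput.}, 14(1), 1985.

\bibitem{Cla88} K.~L. Clarkson.
A randomized algorithm for closest-point queries. \emph{SIAM J. Comput.}, 17(4), 1988.

\bibitem{CS89} K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.}, 4, 1989.

\bibitem{FKS84} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
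Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3), 1984.

\bibitem{GSSB15} Y.~Gu, J.~Shun, Y.~Sun, and G.~E. Blelloch.
A top-down parallel semisort. In \emph{SPAA}, 2015.

\bibitem{JaJa92} J.~J\'aJ\'a.
\emph{An Introduction to Parallel Algorithms}. Addison-Wesley, 1992.

\bibitem{Mul94} K.~Mulmuley.
\emph{Computational Geometry: An Introduction Through Randomized Algorithms}.
Prentice Hall, 1994.

\bibitem{RS92} J.~H. Reif and S.~Sen.
Optimal parallel randomized algorithms for three-dimensional convex hulls and
related problems. \emph{SIAM J. Comput.}, 21(3), 1992.

\bibitem{Zie95} G.~M. Ziegler. \emph{Lectures on Polytopes}. Springer, 1995.

\end{thebibliography}
\end{document}
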